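\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Qq}{{\mathcal Q}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\RR}{{\mathbf R}}
\newcommand{\ZZ}{{\mathbf Z}}
\newcommand{\wh}{\widehat}
\numberwithin{equation}{section}

\begin{document}

\title{The Generic Unfolding of a Weak Focus via Fourier Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Arriagada-Silva's theorem that the Poincar\'e map
classifies generic real analytic unfoldings of a weak focus up to real
analytic orbital equivalence. The equivalence is given by one formula in polar
coordinates, and an induction on its Fourier coefficients shows that it is a
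convergent power series in the Cartesian coordinates. The same expansion
reduces the realization of a prescribed Poincar\'e map to a contraction in a
Banach algebra.
\end{abstract}

\maketitle

\section{Introduction.}

Consider a real analytic family of planar vector fields $v_\ep$, $\ep\in(\RR,0)$,
singular at the origin with eigenvalues $\alpha(\ep)\pm i\beta(\ep)$, where
$\alpha(0)=0$ and $\beta(0)>0$. The family is \emph{generic} when
$\alpha'(0)\neq0$. If we divide it by $\beta$, take $\alpha/\beta$ as the
parameter and choose a suitable linear complex coordinate $z$ on the plane, it
becomes
\begin{equation}\label{family}
\dot z=(\ep+i)z+O(|z|^2).
\end{equation}
No assumption is made on the order of the weak focus $v_0$.

Write $z=re^{i\theta}$, allowing $r$ to have either sign. Then
$\dot r=\ep r+O(r^2)$ and $\dot\theta=1+O(r)$, so the orbits satisfy an
analytic equation $dr/d\theta=\ep r+O(r^2)$ of period $2\pi$. Let
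$\phi_\theta(r)$ be its solution with $\phi_0(r)=r$. The \emph{Poincar\'e map}
and the \emph{half-return map} of the real axis are
\[
\Pp_\ep(r)=\phi_{2\pi}(r)=e^{2\pi\ep}r+O(r^2),\qquad
\Qq_\ep(r)=-\phi_{\pi}(r)=-e^{\pi\ep}r+O(r^2).
\]
Since $(r,\theta)$ and $(-r,\theta+\pi)$ represent the same point,
$\Pp_\ep=\Qq_\ep^{\circ2}$. Periodicity gives
\begin{equation}\label{cocycle}
\phi_{\theta+2\pi}=\phi_\theta\circ\Pp_\ep .
\end{equation}

\medskip
\noindent\emph{Notation.} The plane is complexified by treating $x=z$ and
$y=\bar z$ as independent variables. The real plane is then the fixed set of
$\sigma(x,y)=(\bar y,\bar x)$, and for complex $r$ the map $\Pp_\ep$ is the
monodromy of the section $\{x=y\}$. Real analytic germs are identified with
their holomorphic extensions. Objects attached to a second family carry a hat,
and the dependence on $\ep$ is often left unwritten.

\medskip
\noindent\emph{The equivalence problem.} Mattei and Moussu \cite{MM} showed
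that a complex saddle with given eigenvalues is orbitally determined by the
holonomy of a separatrix. For unfoldings of resonant saddles see \cite{RC} and
the survey \cite{R}. For a weak focus, the real structure has to be preserved
as well.

\begin{definition}
A real orbital equivalence between two families \eqref{family} is a germ of
real analytic diffeomorphism $(\ep,z)\mapsto(\kappa(\ep),\Psi_\ep(z))$ fixing
$(0,0)$ such that $(\Psi_\ep)_*v_\ep$ is the product of $\wh v_{\kappa(\ep)}$
and a positive analytic function. A real conjugacy between their Poincar\'e maps
is a germ of real analytic diffeomorphism
$(\ep,r)\mapsto(\kappa(\ep),h_\ep(r))$ fixing $(0,0)$ such that
$h_\ep\circ\Pp_\ep=\wh\Pp_{\kappa(\ep)}\circ h_\ep$.
\end{definition}

The factor must be positive because reversing time inverts the Poincar\'e map.
This convention is implicit in \cite{A}, where the stability of the focus is an
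invariant. The following result is due to Arriagada-Silva
\cite[Theorem 1.2]{A}; the corresponding moduli are described in \cite{AR}.

\begin{theorem}\label{main}
There is a real orbital equivalence between two generic families
\eqref{family} if and only if there is a real conjugacy between their families
of Poincar\'e maps.
\end{theorem}

The proof in \cite{A} follows \cite{MM}. One straightens the complex
separatrices, blows up the origin and transports the conjugacy along the leaves
over a circle. The main work is to extend the resulting map to the singular
point. This is done by lifting radial paths, estimating the lifts, and applying
the theorems of Riemann and Hartogs. For a single complex saddle, Diaw and
Loray \cite{DL} avoid those estimates by showing that the Laurent expansion of
the transported map has no negative powers. To do so they construct
transversely formal normal forms, recover the formal invariants from the
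holonomy, and determine the symmetries of each normal form, with a separate
argument in the resonant case.

We keep the straightening and the transport from \cite{MM,A}, and we share with
\cite{DL} the principle that extension follows from the vanishing of
coefficients. The simplification is that this vanishing can be read directly
from the differential equation of the transported map, written in real polar
coordinates (Lemma \ref{key}). There are no radial lifts, extension theorems,
normal forms or symmetries to consider. The resonant value $\ep=0$ needs no
separate treatment, and the equivalence is real by its formula.

\medskip
\noindent\emph{The realization problem.} The second result of \cite{A} says
that every admissible family of diffeomorphisms comes from a family
\eqref{family}. It is proved there by surgery on a formal normal form and the
Newlander--Nirenberg theorem. For a single saddle, realization is due to
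Martinet and Ramis \cite{MR} and to P\'erez-Marco and Yoccoz \cite{PY}; see
\cite{RR} for higher dimensions. In Sections \ref{sec:real} and
\ref{sec:realproof}, which are independent of Section \ref{sec:main}, we
recover this second result by suspending the diffeomorphism and removing the
unwanted Fourier modes with the contraction principle. An angular cutoff is
also used in \cite{A}, and the splitting of the modes is modeled on the
classical Birkhoff factorization near the identity. Fixed point methods of a
different kind, based on sectorial data and Cauchy--Heine integrals, are used
for realization in \cite{ST,T}.

\section{Proof of Theorem \ref{main}.}\label{sec:main}

Suppose first that $\Psi_\ep$ is a real orbital equivalence. It fixes the
origin, which is the only singular point. Hence
$\Psi_\ep(re^{i\theta})=rW(r,\theta)$, where $W$ is analytic and does not
vanish for small $r$. Put $R=r|W|$ and let $\Theta$ be a continuous argument of
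$W$. Both fields turn counterclockwise, so $D\Psi_\ep(0)$ preserves orientation
and $\Theta(r,\theta+2\pi)=\Theta(r,\theta)+2\pi$. Since orbits are sent to
orbits, the function $I=\wh\phi_{\Theta}^{-1}(R)$, with $\wh\phi$ taken at the
parameter $\kappa(\ep)$, is constant along each curve
$\theta\mapsto(\phi_\theta(r),\theta)$. The germ $h_\ep(r)=I(r,0)$ is real
analytic in $(\ep,r)$, has $h_\ep'(0)>0$, and by \eqref{cocycle} satisfies
\[
h_\ep(r)=I(\Pp_\ep(r),2\pi)=\wh\Pp_{\kappa(\ep)}^{-1}\circ h_\ep\circ\Pp_\ep(r).
\]
It is therefore a real conjugacy. We turn to the converse.

\subsection{Straightening the separatrices.}
This preparation is the classical invariant manifold theorem (cf.\
\cite[Theorem 7.1]{IY}). We include a proof to account for the parameter and
the real structure.

\begin{lemma}\label{straight}
Every family \eqref{family} admits a real orbital equivalence with a family
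\begin{equation}\label{prepared}
\dot z=z\,\bigl(i+\ep+f(z,\bar z)\bigr),
\end{equation}
where $f(x,y)$ is analytic in $(\ep,x,y)$, vanishes at $x=y=0$, and is real on
the real plane for real $\ep$.
\end{lemma}

\begin{proof}
Write the complexified field as $v_\ep=((\ep+i)x,(\ep-i)y)+N(x,y)$, with $N$ of
order at least two. We look for an invariant curve
$\gamma_\ep(t)=(t,0)+\eta(t)$, $\eta=O(t^2)$, with
$(\ep+i)t\gamma_\ep'=v_\ep(\gamma_\ep)$. This means that
$\eta=LN((t,0)+\eta)$, where $L$ divides the two components of the coefficient
of $t^n$, $n\ge2$, by $(n-1)(\ep+i)$ and $(n-1)\ep+(n+1)i$. On a small fixed
disk of complex $\ep$, these numbers have modulus at least $1/2$. Use the
submultiplicative norm $\|\sum c_n(\ep)t^n\|=\sum\sup|c_n|\,\delta^n$ on each
component. On the ball $\|\eta\|\le\delta$, the map $\eta\mapsto LN((t,0)+\eta)$
has norm $O(\delta^2)$ and Lipschitz constant $O(\delta)$. For small $\delta$
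it has a fixed point.

Since $v_\ep\circ\sigma=\sigma\circ v_{\bar\ep}$, the curve
$\sigma\circ\gamma_{\bar\ep}$ is invariant too. The holomorphic map
\[
(x,y)\mapsto\gamma_\ep(x)+\sigma\bigl(\gamma_{\bar\ep}(\bar y)\bigr)
\]
is tangent to the identity, commutes with $\sigma$ for real $\ep$, and sends
the axes to these two curves. In the new coordinates $\dot x$ is divisible by
$x$, so $\dot z=zA(z,\bar z)$ with $A(0,0)=\ep+i$. Division by the positive
function $\operatorname{Im}A$ gives \eqref{prepared}.
\end{proof}

\subsection{The equivalence in polar coordinates.}
By Lemma \ref{straight} and the implication already proved, we may assume that
both families have the form \eqref{prepared}. Setting $x=re^{i\theta}$ and
$y=re^{-i\theta}$, we can write the first one as
\begin{equation}\label{polar}
\dot\theta=1,\qquad \dot r=r\bigl(\ep+f(x,y)\bigr).
\end{equation}

Let $(\kappa,h_\ep)$ be a real conjugacy. As $\wh\Pp_0=\wh\Qq_0^{\circ2}$ has
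no quadratic term, $\wh\Pp_\ep(r)-r=r\,(2\pi\ep+O(\ep^2+r^2))$. The fixed point
$h_\ep(0)=O(\ep)$ of $\wh\Pp_{\kappa(\ep)}$ must therefore be $0$, and
comparing multipliers gives $\kappa(\ep)=\ep$. Define $U$ by
\begin{equation}\label{transport}
r\,U(r,\theta)=\wh\phi_\theta\circ h_\ep\circ\phi_\theta^{-1}(r).
\end{equation}
This function is real analytic in $(\ep,r,\theta)$ near $\ep=r=0$. It is
$2\pi$-periodic in $\theta$, by \eqref{cocycle} and the conjugacy relation. By
compactness of the circle, there are $\rho,M>0$ such that $U$ is holomorphic in
$(\ep,r)$ and $|U|\le M$ for complex $|\ep|,|r|<\rho$ and all real $\theta$.
Cauchy's inequality gives
\begin{equation}\label{cauchy}
U=\sum_{n\ge0}U_n(\theta)r^n,\qquad
U_n(\theta)=\sum_{k\in\ZZ}U_{n,k}(\ep)e^{ik\theta},\qquad
|U_{n,k}(\ep)|\le M\rho^{-n},
\end{equation}
with $U_{n,k}$ holomorphic for $|\ep|<\rho$.

By construction, $(r,\theta)\mapsto(rU,\theta)$ sends solutions of
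\eqref{polar} to solutions of the second system. Differentiating along a
solution, we obtain
\begin{equation}\label{pde}
(\partial_\theta+\ep\,r\partial_r)\,U
=U\,\wh f(xU,yU)-f(x,y)\,(U+r\partial_rU).
\end{equation}

\subsection{Analyticity at the origin.}
Since $x^py^q=r^{p+q}e^{i(p-q)\theta}$, the term $r^ne^{ik\theta}$ is a
monomial in $x,y$ exactly when $k\in\{-n,-n+2,\dots,n\}$.

\begin{lemma}\label{key}
For each $n\geq0$, $U_n(\theta)r^n$ is a homogeneous polynomial of degree $n$
in $x,y$.
\end{lemma}

\begin{proof}
Assume this for all indices smaller than $n$. Because $f$ and $\wh f$ vanish at
the origin, the term of order $n$ in $r$ on the right of \eqref{pde} involves
only $U_0,\dots,U_{n-1}$, and is zero if $n=0$. As $r\partial_r$ multiplies a
homogeneous polynomial by its degree, this term is a homogeneous polynomial of
degree $n$ in $x,y$. Comparing the coefficients of $r^ne^{ik\theta}$ in
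\eqref{pde}, we get
\[
(ik+n\ep)\,U_{n,k}(\ep)=0\qquad\text{for } k\notin\{-n,-n+2,\dots,n\}.
\]
Here $(n,k)\neq(0,0)$, so the first factor vanishes for at most one $\ep$.
Hence $U_{n,k}\equiv0$.
\end{proof}

\noindent\emph{End of the proof of Theorem \ref{main}.} By \eqref{cauchy}, the
series
\[
V_\ep(x,y)=\sum_{p,q\ge0}U_{p+q,\,p-q}(\ep)\,x^py^q
\]
defines a holomorphic function for $|\ep|,|x|,|y|<\rho$. By Lemma \ref{key},
$V_\ep(re^{i\theta},re^{-i\theta})=U(r,\theta)$. In particular, $V_\ep$ is real
on the real plane for real $\ep$, and $V_\ep(0,0)=h_\ep'(0)\neq0$. Thus
\[
\Psi_\ep(z)=z\,V_\ep(z,\bar z)
\]
is a real analytic family of local diffeomorphisms, with complexification
$(xV_\ep,yV_\ep)$. By \eqref{transport}, it sends each trajectory
$t\mapsto\phi_t(r)e^{it}$ to the trajectory
$t\mapsto\wh\phi_t(h_\ep(r))e^{it}$. Therefore $(\Psi_\ep)_*v_\ep=\wh v_\ep$.
\qed

\begin{remark}
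The proof applies to any number of parameters, provided that
$\alpha\not\equiv0$ and that conjugacies are required to fix $r=0$. After
reparametrizing by $\kappa$, the two families have the same $a=\alpha/\beta$.
The factor in Lemma \ref{key} becomes $ik+na(\ep)$, which is again not
identically zero. This covers generic Hopf bifurcations of every finite
codimension.
\end{remark}

\section{Realization of a family of diffeomorphisms.}\label{sec:real}

The half-return map of a family \eqref{family} is a real analytic germ of the
form
\begin{equation}\label{flip}
\Qq_\ep(r)=c_1(\ep)r+c_2(\ep)r^2+c_3(\ep)r^3+\cdots,\qquad c_1(\ep)=-e^{\pi\ep}.
\end{equation}
The weak focus has order one when the cubic coefficient of $\Qq_0^{\circ2}$ is
nonzero, that is, when
\begin{equation}\label{orderone}
2c_2^2+c_3(1+c_1^2)\neq0\quad\text{at }\ep=0.
\end{equation}
The real admissible families of \cite{A}, written in their canonical parameter,
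have the form \eqref{flip}. The next statement therefore contains
\cite[Theorem 3.3]{A}.

\begin{theorem}\label{realization}
Every germ of real analytic family \eqref{flip} is the half-return map of a
generic family \eqref{family}. The Poincar\'e map of that family is
$\Qq_\ep^{\circ2}$, and its weak focus has order one if \eqref{orderone} holds.
\end{theorem}

\section{Proof of Theorem \ref{realization}.}\label{sec:realproof}

Only the first assertion needs proof.

\subsection{A smooth suspension.}
Write $\Qq_\ep(r)=-e^{\pi\ep}(r+b(r))$, with $b=O(r^2)$. Choose a smooth real
function $\chi$ on $[0,\pi]$, equal to $0$ near $0$ and to $1$ near $\pi$. The
germs $\psi_\theta(r)=e^{\ep\theta}(r+\chi(\theta)b(r))$ join
$\psi_0=\mathrm{id}$ to $\psi_\pi=-\Qq_\ep$, and $s=\psi_\theta(r)$ solves
\begin{equation}\label{suspension}
\frac{ds}{d\theta}=s\bigl(\ep+g(s,\theta)\bigr),\qquad
g(s,\theta)=e^{\ep\theta}\chi'(\theta)\,\frac{b(\psi_\theta^{-1}(s))}{s}.
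\end{equation}
The function $g$ is smooth, real for real arguments, and holomorphic in
$(\ep,s)$ near a closed bidisk $|\ep|,|s|\le\rho$ independent of $\theta$. It
vanishes for $s=0$, and for $\theta$ near $0$ or $\pi$. We extend it smoothly
to all real $\theta$ by $g(s,\theta+\pi)=g(-s,\theta)$. Then
\begin{equation}\label{gbound}
g=\sum_{n\ge1}g_n(\theta)s^n,\qquad
g_n=\sum_{k\equiv n\ (2)}g_{n,k}(\ep)e^{ik\theta},\qquad
\sum_k\sup_{|\ep|\le\rho}|g_{n,k}|\le C\rho^{-n}.
\end{equation}
Indeed, Cauchy's inequality and two integrations by parts in $\theta$ bound
$|g_{n,k}|$ by a constant times $\rho^{-n}/(1+k^2)$.

\subsection{Removing the high frequencies.}
The terms of \eqref{gbound} with $|k|>n$ prevent \eqref{suspension} from being
the orbit equation of a system \eqref{polar}. We remove them by a substitution
$s=re^{u(r,\theta)}$. Such a substitution sends solutions of
$dr/d\theta=r(\ep+f)$ to solutions of \eqref{suspension} provided that
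\begin{equation}\label{homological}
\partial_\theta u+f=g(re^u,\theta)-(\ep+f)\,r\partial_ru .
\end{equation}

For $0<\delta<\rho$, let $\Bb$ be the space of series
\[
w=\sum_{n\ge1}\ \sum_{k\equiv n\ (2)}w_{n,k}(\ep)\,r^ne^{ik\theta},\qquad
\|w\|=\sum_{n,k}\delta^n\sup_{|\ep|<\delta}|w_{n,k}|<\infty,
\]
which have holomorphic coefficients and are real for real $(\ep,r,\theta)$. It
is a real Banach algebra without unit.

\begin{lemma}\label{fixed}
For small $\delta$, equation \eqref{homological} has a solution with
$f,u,\partial_\theta u,r\partial_ru\in\Bb$ such that $f$ contains only terms
with $|k|\le n$.
\end{lemma}

\begin{proof}
Define two operators on $\Bb$ by
\[
\Pi w=\sum_{|k|\le n}w_{n,k}\,r^ne^{ik\theta},\qquad
Jw=\sum_{|k|>n}\frac{w_{n,k}}{ik}\,r^ne^{ik\theta}.
\]
They have norm at most $1$. So does $r\partial_rJ$, because $n/|k|<1$ in the
second sum; this is why no derivative is lost. Moreover
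$\partial_\theta Jw+\Pi w=w$. Hence $f=\Pi w$ and $u=Jw$ have the required
properties if $w$ is a fixed point of
\[
T(w)=\sum_{n\ge1}g_n(\theta)r^ne^{nJw}-(\ep+\Pi w)\,r\partial_rJw .
\]
By \eqref{gbound}, $\|g_nr^n\|\le C(\delta/\rho)^n$. Take $\delta\le1/8$ so
small that
\[
C\sum_{n\ge1}n\,e^{n/8}(\delta/\rho)^n\le 1/16 .
\]
Then $\|T(0)\|\le1/16$. On the ball $\|w\|\le1/8$, the sum in $T$ has Lipschitz
constant at most $1/16$, and the last term has Lipschitz constant at most
$\delta+2/8\le3/8$. Thus $T$ is a $\frac12$-contraction of this ball into
itself, and has a fixed point.
\end{proof}

\noindent\emph{End of the proof of Theorem \ref{realization}.} Every term of
the function $f$ given by Lemma \ref{fixed} is a nonconstant monomial in $x,y$.
Since $\|f\|<\infty$, their sum is holomorphic for $|\ep|,|x|,|y|<\delta$, and
it defines a real analytic family \eqref{prepared}. Let $\phi_\theta$ be the
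solution of its orbit equation. Put $h_\ep(r)=re^{u(r,0)}$, which is real
analytic in $(\ep,r)$ and tangent to the identity. The function $u$ is $C^1$,
so \eqref{homological} gives
\[
\phi_\theta(r)\,e^{u(\phi_\theta(r),\theta)}=\psi_\theta(h_\ep(r)),
\qquad 0\le\theta\le\pi .
\]
The parity condition in $\Bb$ implies $u(r,\pi)=u(-r,0)$. At $\theta=\pi$ we
therefore get
\[
h_\ep\circ(-\phi_\pi)=\Qq_\ep\circ h_\ep .
\]
Finally, apply the change of coordinates
$z\mapsto h_\ep(\operatorname{Re}z)+i\operatorname{Im}z$. It is tangent to the
identity and acts as $h_\ep$ on the real axis. The resulting family has the
form \eqref{family}, and its half-return map is exactly $\Qq_\ep$. \qed

\end{document}
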